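\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}
\newcommand{\res}{\mathop{\mathrm{res}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\y}{\mathbf{y}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Classical-Quantum Correspondence\\ for All Degenerate Garnier Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Garnier systems and their degenerations govern isomonodromic
deformations of second-order linear equations on the sphere. We prove that
each of them integrates its own quantization at $i\hbar=1$, for any number
$g$ of degrees of freedom and any singular points, ramified ones included.
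A $g\times g$ determinant built from solutions of the linear problems,
multiplied by the tau-function, solves all the non-stationary
Schr\"odinger equations of the system. These solutions approximate every
other solution to any order. This settles a problem going back to
Suleimanov and Novikov, which for degenerate systems had been treated one
system at a time, with $g\le2$.
\end{abstract}

\tableofcontents

\section{Introduction}

R.Garnier \cite{Garnier} extended the sixth Painlev\'e equation to a
system with several times, which describes monodromy preserving
deformations of a second-order Fuchsian equation. Its Hamiltonian theory
is due to K.Okamoto \cite{Okamoto}. Confluence of singular points leads to
the degenerate Garnier systems. With one degree of freedom these are the
other Painlev\'e equations. With two degrees of freedom there are sixteen
types in all, worked out by H.Kimura \cite{Kimura} and H.Kawamuko
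\cite{Kawamuko}. With more degrees of freedom the family includes, for
example, the Painlev\'e I hierarchy \cite{Takasaki}.

B.Suleimanov \cite{S94} found that the linear problems of each Painlev\'e
equation yield solutions of the non-stationary Schr\"odinger equation
obtained by quantizing its Hamiltonian. A.Zabrodin and A.Zotov \cite{ZZ}
established this for Hamiltonians in the form ``kinetic plus potential
energy''. The Fuchsian case with several times was treated by D.Novikov
\cite{Novikov} and by Novikov and Suleimanov \cite{NS}. This work raised
the problem of extending the correspondence to all degenerations of the
Garnier system. The answers obtained so far concern individual systems with
two degrees of freedom: see \cite{S14} for the second members of the
Painlev\'e I and II hierarchies, and \cite{PS17,PS18,Pavlenko} and
references therein for systems from Kimura's list. As far as we know, no
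degenerate system with three or more degrees of freedom has been treated,
nor have most of the ramified systems with two.

Here we solve the problem for all these systems at once. They are specified
by the following data. Let $\Sigma$ be a finite subset of the Riemann sphere
containing $\infty$, with an integer $n_s\ge1$ attached to each
$s\in\Sigma$. Put
\begin{equation}\label{data}
g=\sum_{s\in\Sigma}n_s-3\ge1,\qquad r=n_\infty-1,\qquad
P(x)=\prod_{s\ne\infty}(x-s)^{n_s},
\end{equation}
so that $\deg P=g+2-r$. Let $V(x)\,dx^2$ be a rational quadratic
differential with poles only in $\Sigma$. The pole at $s$ has order at most
$2$ if $n_s=1$ (a regular singular point). If $n_s\ge2$ (an irregular
point), its order is exactly $2n_s$ or $2n_s-1$. In the latter case $s$ is
called \emph{ramified}. At any other point of $\Sigma$ let $\pm\theta_s$ be
the residue of $\sqrt V\,dx$. The finite points $s$ and the function $V$
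depend holomorphically on times $t=(t_1,t_2,\ldots)$ in a polydisc. The
points stay distinct, and the numbers $\theta_s^2$ and the orders of the
irregular poles stay fixed.

Each time $t_k$ determines a polynomial $u_k(x)$ and a linear combination
$m_k(x)$ of $x^{-1},\ldots,x^{-g}$, which record how the singular parts of
$V$ change (Lemma \ref{times} below). For distinct points
$q_1,\ldots,q_g\notin\Sigma$ set
\begin{equation}\label{coef}
\begin{gathered}
b(x)=\prod_{j=1}^g(x-q_j),\qquad \beta_k=[m_kb]_+,\\
\mu_{kj}(q)=\frac{\beta_k(q_j)}{b'(q_j)},\qquad
\nu_{kj}(q)=u_k(q_j)+P(q_j)\,\frac{\beta_k'(q_j)}{b'(q_j)},
\end{gathered}
\end{equation}
where $[\;]_+$ is the polynomial part. The Hamiltonians are
\begin{equation}\label{H}
H_k=\sum_{j=1}^g\Bigl\{\mu_{kj}(q)P(q_j)\bigl(p_j^2-V(q_j)\bigr)
-\nu_{kj}(q)\,p_j\Bigr\}+e_k(t).
\end{equation}
The functions $e_k(t)$ do not affect the classical motion.

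\begin{theorem}\label{classical}
The equations $\p_{t_k}q_j=\p H_k/\p p_j$,
$\p_{t_k}p_j=-\p H_k/\p q_j$ are compatible. They are equivalent to the
compatibility of the linear problems
\begin{equation}\label{lin}
P\,\p_x\y=L\y,\qquad (\p_{t_k}-u_k\p_x)\y=M_k\y,\qquad
\y=\begin{pmatrix}\psi\\ \chi\end{pmatrix},
\end{equation}
with the traceless polynomial matrices $L$, $M_k$ of Section
\ref{sec:lin}.
\end{theorem}

\noindent
This is the classical theory
\cite{Okamoto,Kimura,Kawamuko,Takasaki,JMU,MOA} in a uniform notation.
We include a proof, since we need the precise form of $M_k$ for all types.

We quantize by the rule $p_j\to-\p_j$, where $\p_j=\p/\p x_j$. The
coefficients $\mu,\nu$ stand on the left, and $Pp^2$ is ordered as
$\p P\p$:
\begin{equation}\label{Hq}
\hat H_k=\sum_{j=1}^g\Bigl\{\mu_{kj}(x)
\bigl(\p_jP(x_j)\p_j-P(x_j)\hat V(x_j)\bigr)+\nu_{kj}(x)\,\p_j\Bigr\}+e_k(t).
\end{equation}
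To define $\hat V$, put
\begin{equation}\label{const}
R=\lim_{x\to\infty}x^{2-2r}V,\qquad \ell=\lfloor g^2/4\rfloor,\qquad
\epsilon=\begin{cases}1,&r=0,\\0,&r>0,\end{cases}
\end{equation}
and let $\kappa(t)$ be either root of $\kappa^2-\epsilon\kappa=R$. Let
$\kappa_g=\kappa$ for even $g$ and $\kappa_g=0$ for odd $g$. Then
\begin{equation}\label{Vhat}
\hat V=V+(\kappa_g-\epsilon\ell)\,\frac{x^g}{P(x)} .
\end{equation}
This correction changes only the parameter $\theta_\infty$. Its coefficient
is shown in the table.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
The point $\infty$ & $g$ odd & $g$ even\\ \hline
regular singular & $-\ell$ & $\kappa-\ell$\\ \hline
irregular, unramified & $0$ & $\pm\sqrt R$\\ \hline
irregular, ramified & $0$ & $0$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{main}
The functions $e_k(t)$ can be chosen so that the following holds. Let
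$(q(t),p(t))$ be any local solution of the classical system, and let
$\tau(t)$ be its tau-function \eqref{tau}. Let
$\y_j=(\psi_j,\chi_j)^{\rm t}$, $j=1,\ldots,g$, be any local solutions of
\eqref{lin}. Then the function
\begin{equation}\label{Psi}
\Psi=\tau(t)\sum_{\substack{I\subset\{1,\ldots,g\}\\|I|=\lceil g/2\rceil}}
\frac{\prod_{i\in I}\psi_i(x_i,t)\;
\prod_{j\notin I}\bigl(\chi_j(x_j,t)+\kappa_gx_j\psi_j(x_j,t)\bigr)}
{\prod_{i\in I,\;j\notin I}(x_i-x_j)}
\end{equation}
satisfies the non-stationary Schr\"odinger equations
\begin{equation}\label{Schr}
\p_{t_k}\Psi=\hat H_k\Psi\qquad\mbox{for all }k .
\end{equation}
\end{theorem}

\noindent
The operators $\hat H_k$ do not contain the classical solution, so the
functions \eqref{Psi} coming from different trajectories can be added
together. They form a complete family in the following sense.

\begin{theorem}\label{complete}
Fix $t^0$ and distinct points $x_1^0,\ldots,x_g^0\notin\Sigma$.
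\begin{itemize}
\item[1)] For every solution of \eqref{Schr} holomorphic at $(x^0,t^0)$
and every $N$, some finite linear combination of the functions \eqref{Psi}
has the same Taylor polynomial of order $N$ at that point.
\item[2)] The operators $\p_{t_k}-\hat H_k$ commute. They generate the left
ideal of all linear differential operators, with coefficients holomorphic
near $(x^0,t^0)$, that annihilate every function \eqref{Psi}.
\end{itemize}
\end{theorem}

Results of this kind are expected from conformal field theory. In the
Fuchsian case the quantized Garnier system is a system of
Belavin--Polyakov--Zamolodchikov equations \cite{Teschner}, and conformal
blocks with $c=1$ are related to isomonodromic tau-functions \cite{ILT}.
Equations of the same type were obtained for the formal wave functions of
topological recursion in \cite{EG}. Our proof is a direct calculation with
actual solutions and takes no confluence limits. As in \cite{ZZ}, the
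coordinates are the zeros of the upper right entry of the Lax matrix, and
the classical solution is confined to an additive term, which is removed
by a factor depending only on time. For $g>1$ we contract $g$ copies of the
linear problem with a level one conformal block of $\widehat{sl}_2$
\cite{FK,KZ}. For $g=2$ this gives the two-point kernel used in
\cite{Novikov,NS}.

Section 2 describes the linear problems and the tau-function. Section 3
proves the identities for the conformal block. Theorems \ref{main} and
\ref{complete} are proved in Sections 4 and 5, and Section 6 contains
examples. The three appendices prove the classical statements.

\section{The general scheme}

For a function meromorphic at infinity write $f=[f]_++[f]_-$, and let
$\Res f$ be the coefficient of $x^{-1}$ in its expansion there. When only one
time is involved we drop the index $k$. A dot then means $\p_t$, and a prime
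always means $\p_x$.

\subsection{The times}

\begin{lemma}\label{times}
There are a unique polynomial $u$ and a unique linear combination $m$ of
$x^{-1},\ldots,x^{-g}$ with the following properties:
\begin{itemize}
\item[(a)] $u(s)=-\dot s$ for all finite $s\in\Sigma$, and
$P(\dot V-uV'-2u'V)$ is a polynomial;
\item[(b)] at infinity the function $v=u+Pm$ is $O(x)$, and
$\dot V-vV'-2v'V=O(x^{r-3})$.
\end{itemize}
\end{lemma}

\noindent
The proof is in Appendix A. We write $v=\omega x+O(1)$, where
$\omega=\omega(t)$. The coefficient of $x^{2r-2}$ in (b) gives
$\dot R=2r\omega R$. Thus $R$ is constant if $r=0$. If $r>0$, it vanishes
either nowhere or identically. In all cases $\kappa$ is holomorphic in $t$
and
\begin{equation}\label{kdot}
\dot\kappa=r\omega\kappa .
\end{equation}

We need two identities for the coefficients \eqref{coef}:
\begin{equation}\label{Lagr}
\sum_j\mu_j(q)f(q_j)=\Res(mf)\quad\mbox{if }\deg f<g,\qquad\quad
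\frac{\beta'(q_i)}{b'(q_i)}=\sum_{j\ne i}\frac{\mu_i+\mu_j}{q_i-q_j}.
\end{equation}
The sum in the first one is $\Res(\beta f/b)$, and
$[mb]_-f/b=O(x^{-2})$. The second follows by differentiating the
interpolation formula $\beta=\sum_j\mu_j\,b/(x-q_j)$.

\subsection{The linear problems}\label{sec:lin}

Given $(q,p)$, let $a$ and $h$ be the polynomials of degree less than $g$
such that
\begin{equation}\label{ah}
a(q_j)=P(q_j)p_j,\qquad h(q_j)=P(q_j)\bigl(p_j^2-V(q_j)\bigr).
\end{equation}
Put
\begin{equation}\label{L}
T=V+\frac hP,\qquad c=\frac{P^2T-a^2}{b},\qquad
L=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad A=\frac LP .
\end{equation}
By \eqref{ah}, $c$ is a polynomial, and $c=Rx^{g+2}+O(x^{g+1})$. The matrix
$A^2$ is the scalar $T$. The second matrix in \eqref{lin} is
\begin{equation}\label{M}
\begin{gathered}
M=[mL]_++\begin{pmatrix}\gamma_0&0\\ \gamma_1x+\gamma_2&-\gamma_0\end{pmatrix},\\
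2\gamma_0=(1-r)\omega-\epsilon\Res(mb),\qquad \gamma_1=-R\Res(mb).
\end{gathered}
\end{equation}
The function $\gamma_2(q,p,t)$ is fixed in Appendix B. The matrix $N=M-mL$
has the expansion
\begin{equation}\label{N}
N_{11}=\gamma_0+O(x^{-1}),\quad
N_{12}=-\frac{\Res(mb)}{x}+O(x^{-2}),\quad
N_{21}=\gamma_1x+O(1).
\end{equation}

Eliminating $\chi$ from the first equation \eqref{lin} gives
\[
\psi''+\Bigl(\frac{P'}P-\frac{b'}b\Bigr)\psi'
=\Bigl(V+\frac{h+a'-ab'/b}{P}\Bigr)\psi .
\]
This is the usual scalar equation with apparent singularities $q_j$.
Other normalizations use $e^{S(x,t)}\psi$ with an elementary function $S$.
They replace $p_j$ by $p_j+S'(q_j)$ and $H$ by $H-\sum_j\dot S(q_j)$.
Theorem \ref{main} carries over to them on multiplying $\Psi$ by
$\exp(-\sum_jS(x_j,t))$.

\subsection{A gauge transformation and the tau-function}

Let $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
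$\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\mathrm{diag}(1,-1)$. The substitution $\tilde\y=\Omega\y$ with
$\Omega=1+\kappa x\sigma_-$ replaces the matrices in \eqref{lin} by
\[
\tilde L=\Omega L\Omega^{-1}+\kappa P\sigma_-,\qquad
\tilde M=\Omega M\Omega^{-1}+(\dot\kappa x-\kappa u)\sigma_- .
\]

\begin{lemma}\label{gauge}
For any $g$ and either root $\kappa$ we have $\deg\tilde L\le g+1$ and
$(\tilde L/P)^2=T+\kappa b/P$. The matrix $\tilde N=\tilde M-m\tilde L$ is
holomorphic at infinity and lower triangular there. In particular,
$\tilde M-[m\tilde L]_+$ does not depend on $x$.
\end{lemma}

\begin{proof}
The entries of $\tilde L$ are
\[
\tilde a=a-\kappa xb,\qquad \tilde b=b,\qquad
\tilde c=c+2\kappa xa-\kappa^2x^2b+\kappa P .
\]
The coefficient of $x^{g+2}$ in $\tilde c$ is
$R-\kappa^2+\epsilon\kappa=0$, and
$\tilde a^2+b\tilde c=P^2T+\kappa Pb$. Next,
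$\tilde N=\Omega N\Omega^{-1}+(\dot\kappa x-\kappa v)\sigma_-$. By
\eqref{N}, $\tilde N_{12}=N_{12}=O(x^{-1})$ and
$\tilde N_{11}=N_{11}-\kappa xN_{12}=O(1)$. Finally,
\begin{align*}
\tilde N_{21}&=N_{21}+2\kappa xN_{11}-\kappa^2x^2N_{12}+\dot\kappa x-\kappa v\\
&=\bigl((\kappa^2-\epsilon\kappa-R)\Res(mb)+\dot\kappa-r\omega\kappa\bigr)x+O(1),
\end{align*}
which is $O(1)$ by \eqref{kdot}.
\end{proof}

For each time define a function of $(q,p,t)$ by
\begin{equation}\label{eta}
\eta_k=\begin{cases}
\Res\bigl(m_k(h+\kappa b)\bigr)-\ell\omega_k,&g\mbox{ even},\\[3pt]
\Res\bigl(m_k(h+\frac\epsilon2\,b)\bigr)+\bigl(\frac{r-1}2-\ell\bigr)\omega_k,
&g\mbox{ odd}.
\end{cases}
\end{equation}

\begin{lemma}\label{closed}
The exterior derivative of $\sum_k\eta_k\,dt_k$ along a classical solution
is a $2$-form in $t$ that does not depend on the solution.
\end{lemma}

\noindent
The proof is in Appendix C. This $2$-form is locally exact, hence closed.
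On the polydisc it therefore equals $-d\sum_ke_k(t)\,dt_k$ for some
functions $e_k$. We use these functions in \eqref{H} and \eqref{Hq}. The
tau-function of a solution is then defined, up to a constant factor, by
\begin{equation}\label{tau}
\p_{t_k}\log\tau=\eta_k+e_k .
\end{equation}

\section{The multilinear form}

In this section $\y_j=(\psi_j,\chi_j)^{\rm t}$ are vectors independent of
$x$. Put $x_{ij}=x_i-x_j$, $n_+=\lceil g/2\rceil$, $n_-=\lfloor g/2\rfloor$
and
\begin{equation}\label{G}
G(x;\y_1,\ldots,\y_g)=\sum_{|I|=n_+}w_I\prod_{i\in I}\psi_i\prod_{j\notin I}\chi_j,
\qquad w_I=\prod_{i\in I,\;j\notin I}x_{ij}^{-1}.
\end{equation}
Up to the factor $\prod_{i<j}x_{ij}^{1/2}$, this is the level one conformal
block with $g$ fields of spin $1/2$. It is invariant under translations and
homogeneous of degree $-n_+n_-=-\ell$:
\begin{equation}\label{Euler}
\sum_j\p_jG=0,\qquad \sum_jx_j\p_jG=-\ell G .
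\end{equation}
For a matrix $X$, let $X^{(j)}G$ be the result of replacing $\y_j$ by
$X\y_j$ in $G$. Set
\[
\mathcal B_i=\p_i^2+\sum_{j\ne i}\frac{\p_i-\p_j}{x_{ij}} .
\]
The next lemma lists the familiar null-vector and invariance relations of
this block. We check them directly.

\begin{lemma}\label{block}
For every $i$ and every traceless matrix $X$,
\begin{equation}\label{null}
\mathcal B_iG=0,\qquad
2X^{(i)}\p_iG+\sum_{j\ne i}\frac{X^{(i)}-X^{(j)}}{x_{ij}}\,G=0 .
\end{equation}
If $g$ is even, then $\sum_jX^{(j)}G=0$. If $g$ is odd, then
\begin{equation}\label{oddinv}
\sum_j\sigma_-^{(j)}G=\sum_jx_j\sigma_-^{(j)}G=0,\qquad
\sum_j\sigma_3^{(j)}G=G .
\end{equation}
\end{lemma}

\begin{proof}
Fix $I$, let $J$ be its complement, and put $\lambda_i=\p_i\log w_I$. Since
$w_J=\pm w_I$, in computing with $w_I$ we may assume that $i\in I$. Then
$\lambda_i=-\sum_{j\in J}x_{ij}^{-1}$, and
$\lambda_j=\sum_{l\in I}x_{lj}^{-1}$ for $j\in J$. Therefore
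\begin{gather*}
\frac{\p_i^2w_I}{w_I}=\lambda_i^2+\sum_{j\in J}\frac1{x_{ij}^2},\qquad
\sum_{l\in I\setminus i}\frac{\lambda_i-\lambda_l}{x_{il}}
=\sum_{l\in I\setminus i}\sum_{j\in J}\frac1{x_{ij}x_{lj}},\\
\sum_{j\in J}\frac{\lambda_i-\lambda_j}{x_{ij}}
=-\lambda_i^2-\sum_{l\in I}\sum_{j\in J}\frac1{x_{ij}x_{lj}} .
\end{gather*}
These three expressions add up to zero, so $\mathcal B_iw_I=0$. The formula
for $\lambda_i$ is the second identity \eqref{null} for $X=\sigma_3$.
Clearly $\sum_j\sigma_3^{(j)}G=(n_+-n_-)G$.

Now let $X=\sigma_+$. We use only that $|n_+-n_-|\le1$. Fix a set $K$ with
$|K|=n_+-1$ and complement $J$, and consider the coefficient of
$\prod_{l\in K}\psi_l\prod_{j\in J}\chi_j$ in $\sigma_+^{(j)}G$. It is zero
for $j\in K$. For $j\in J$ it equals
\[
w_{K\cup j}=\res_{z=x_j}\varphi(z),\qquad
\varphi(z)=w_K\,\frac{\prod_{l\in K}(x_l-z)}{\prod_{l\in J}(z-x_l)}
=O(z^{n_+-n_--2}).
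\]
As $\varphi$ vanishes at infinity,
$\varphi(z)=\sum_{j\in J}w_{K\cup j}/(z-x_j)$. For $i\in K$ the required
identity says that $\varphi(x_i)=0$, which is true. For $i\in J$ we compute
the constant term of $\varphi$ at $z=x_i$ from both expressions:
\[
\sum_{j\in J\setminus i}\frac{w_{K\cup j}}{x_{ij}}
=\Bigl(\sum_{l\in K}\frac1{x_{il}}-\sum_{j\in J\setminus i}\frac1{x_{ij}}\Bigr)w_{K\cup i}
=\Bigl(2\p_i+\sum_{j\ne i}\frac1{x_{ij}}\Bigr)w_{K\cup i}.
\]
This is the required identity in that case. The residue theorem for
$z^n\varphi(z)$ gives $\sum_jx_j^n\sigma_+^{(j)}G=0$ for
$0\le n\le n_--n_+$.

Interchanging $\psi$ with $\chi$ and $n_+$ with $n_-$ changes $G$ only by a
sign. Hence \eqref{null} holds for $X=\sigma_-$, and
$\sum_jx_j^n\sigma_-^{(j)}G=0$ for $0\le n\le n_+-n_-$.
\end{proof}

\section{Non-stationary Schr\"odinger equations}

We now prove Theorem \ref{main}. If $g$ is even, we first make the gauge
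transformation of Lemma \ref{gauge} and drop the tildes. If $g$ is odd, we
keep the original gauge. In both cases
\[
\y'=A\y,\qquad \dot\y=(M+uA)\y,\qquad A=L/P,\qquad A^2=T+\kappa_gb/P,
\]
and $\Psi=\tau\Phi$, where
\[
\Phi=G\bigl(x;\y_1(x_1,t),\ldots,\y_g(x_g,t)\bigr).
\]
For a matrix function $X(x)$ and a scalar function $f(x)$ write
\[
\langle X\rangle=\sum_jX(x_j)^{(j)}G,\qquad
\delta(f)=\sum_jf(x_j)\,\p_jG ,
\]
where the vectors $\y_j(x_j,t)$ are substituted after $G$ has been
differentiated. The chain rule gives
\begin{equation}\label{chain}
\sum_jf(x_j)\p_j\Phi=\delta(f)+\langle fA\rangle,\qquad
\p_t\Phi=\langle M+uA\rangle .
\end{equation}
By \eqref{Euler}, $\delta(1)=0$ and $\delta(x)=-\ell\Phi$.

\subsection{One equation for each coordinate}

Since $\y''=(A'+A^2)\y$ and $\mathcal B_iG=0$, we have
\[
\mathcal B_i\Phi=A^2(x_i)\Phi+A'(x_i)^{(i)}G+2A(x_i)^{(i)}\p_iG
+\sum_{j\ne i}\frac{A(x_i)^{(i)}-A(x_j)^{(j)}}{x_{ij}}\,G .
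\]
We eliminate the third term by the second identity \eqref{null} with
$X=A(x_i)$. The result is
\begin{equation}\label{key}
\mathcal B_i\Phi=\left.\left(A^2(z)\Phi+
\Bigl\langle\frac{A(z)-A(x)}{z-x}\Bigr\rangle\right)\right|_{z=x_i}.
\end{equation}
The term $A'(x_i)^{(i)}G$ has become the summand $j=i$ of the bracket.

Let $\Pi_z(x)=(P(z)-P(x))/(z-x)$. Then
\[
P(z)\,\frac{A(z)-A(x)}{z-x}=\frac{L(z)-L(x)}{z-x}-\Pi_z(x)A(x).
\]
Introduce the operators
\[
\mathcal C_i=P(x_i)\mathcal B_i+\sum_j\Pi_{x_i}(x_j)\p_j
=\p_iP(x_i)\p_i+\sum_{j\ne i}\frac{P(x_i)\p_i-P(x_j)\p_j}{x_{ij}} .
\]
Multiplying \eqref{key} by $P(x_i)$ and using \eqref{chain} and
\eqref{Vhat}, we get
\begin{equation}\label{sep}
\bigl(\mathcal C_i-P(x_i)\hat V(x_i)\bigr)\Phi=Z(x_i),\qquad i=1,\ldots,g,
\end{equation}
where
\begin{equation}\label{Z}
Z(z)=\bigl(h(z)+\kappa_g(b(z)-z^g)+\epsilon\ell z^g\bigr)\Phi
+\Bigl\langle\frac{L(z)-L(x)}{z-x}\Bigr\rangle+\delta(\Pi_z).
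\end{equation}
This is a polynomial in $z$, and it is the same for all $i$.

\begin{lemma}\label{degree}
The degree of $Z(z)$ is less than $g$.
\end{lemma}

\begin{proof}
We examine the powers $z^n$ with $n\ge g$. In $\Pi_z$ they form the sum
$\epsilon z^{g+1}+(\epsilon x+\mathrm{const})z^g$. Their contribution to
$\delta(\Pi_z)$ is $-\epsilon\ell z^g\Phi$. It cancels the only such term in
the first summand of \eqref{Z}.

It remains to consider the bracket. If $g$ is even, then $\deg L\le g+1$.
So only $z^g$ occurs, and its coefficient is a traceless matrix independent
of $x$. If $g$ is odd, only the entry $c$ contributes, and $\deg c\le g+2$.
The coefficients of $z^g$ and $z^{g+1}$ are then linear combinations of
$\sigma_-$ and $x\sigma_-$. In both cases their brackets vanish by Lemma
\ref{block}.
\end{proof}

\subsection{The time evolution}

Multiply \eqref{sep} by $\mu_i(x)$ and sum over $i$. We apply the identities
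\eqref{Lagr} with $x_1,\ldots,x_g$ in place of $q_1,\ldots,q_g$. The second
of them shows that
\[
\hat H-e=\sum_i\mu_i(x)\bigl(\mathcal C_i-P(x_i)\hat V(x_i)\bigr)
+\sum_iu(x_i)\p_i .
\]
The first applies to $Z$ by Lemma \ref{degree}. For any polynomial $f$,
\[
\Res_z\Bigl(m(z)\,\frac{f(z)-f(x)}{z-x}\Bigr)=[mf]_+(x).
\]
Also $\Res(mz^g)=0$. Together with \eqref{chain} this yields
\[
(\hat H-e)\Phi=\Res\bigl(m(h+\kappa_gb)\bigr)\Phi
+\langle[mL]_++uA\rangle+\delta\bigl([mP]_++u\bigr).
\]
Here $[mP]_++u=[v]_+=\omega x+\mathrm{const}$, so the last term is
$-\ell\omega\Phi$. If $g$ is even, $\langle M-[mL]_+\rangle=0$ by Lemmas
\ref{gauge} and \ref{block}. If $g$ is odd,
$\langle M-[mL]_+\rangle=\gamma_0\Phi$ by \eqref{M} and \eqref{oddinv}.
Comparing with \eqref{chain} and \eqref{eta}, we find in both cases
\[
(\hat H-e)\Phi=\p_t\Phi+\eta\,\Phi .
\]
The classical solution enters the coefficients only through $\eta$, which
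does not depend on $x$. By \eqref{tau}, $\Psi=\tau\Phi$ satisfies
$\p_t\Psi=\hat H\Psi$. Neither $\Phi$ nor $\tau$ depends on which time was
singled out, so Theorem \ref{main} is proved.

By the Laplace expansion, \eqref{Psi} can also be written as
\[
\Psi=\frac{\pm\,\tau}{\prod_{i<j}x_{ij}}\,
\det\bigl(\psi_j,\;x_j\psi_j,\ldots,x_j^{n_+-1}\psi_j,\;
\tilde\chi_j,\;x_j\tilde\chi_j,\ldots,x_j^{n_--1}\tilde\chi_j\bigr)_{j=1}^g ,
\]
where $\tilde\chi_j=\chi_j+\kappa_gx_j\psi_j$ and the $j$th row is evaluated
at $x_j$. If all $\y_j$ are the same solution, then $\Psi$ is symmetric and
has no poles at $x_i=x_j$. It is then a holomorphic function of the
elementary symmetric polynomials in the $x_j$.

\section{Completeness}

\begin{lemma}\label{jets}
Let $\mathcal L$ be a nonzero differential operator in $x_1,\ldots,x_g$ with
constant coefficients. Then $\mathcal L\Psi(x^0,t^0)\ne0$ for one of the
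functions \eqref{Psi}.
\end{lemma}

\begin{proof}
Let $\mathcal L$ have order $n$ and principal symbol $\sigma(\xi)$. Choose
nonzero numbers $\xi_j$ such that $\sigma(\pm\xi_1,\ldots,\pm\xi_g)\ne0$ for
all choices of signs. Take the classical solution with initial data
\[
q_j(t^0)=x_j^0,\qquad p_j(t^0)=\lambda\xi_j,
\]
where $\lambda$ is large. At $t=t^0$, in the gauge of Section 4, the entry
$b$ is independent of $\lambda$. The other entries of $L$ are
$\lambda a_1+O(1)$ and $\lambda^2c_2+O(\lambda)$, with fixed polynomials
$a_1,c_2$. For $\Lambda=\mathrm{diag}(1,\lambda)$ we therefore have, uniformly
near each $x_j^0$,
\[
\Lambda^{-1}A\Lambda=\lambda A_1+O(1),\qquad
A_1=\frac1P\begin{pmatrix}a_1&b\\c_2&-a_1\end{pmatrix}.
\]
The matrix $A_1(x_j^0)$ is triangular with eigenvalues $\pm\xi_j$, so it has
a basis of eigenvectors. The multilinear form $G(x^0;\cdot)$ is nonzero.
Hence we can pick one eigenvector $\mathbf f_j$ for each $j$ so that
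$G(x^0;\mathbf f_1,\ldots,\mathbf f_g)\ne0$. Let $\xi_j'=\pm\xi_j$ be its
eigenvalue.

Take the solutions of the linear problems with
$\y_j(x_j^0,t^0)=\Lambda\mathbf f_j$. Repeated use of $\y'=A\y$ gives
\[
\p_x^{\,l}\y_j(x_j^0,t^0)=\lambda^l\Lambda
\bigl((\xi_j')^l\,\mathbf f_j+O(\lambda^{-1})\bigr).
\]
The form $G$ and its derivatives in $x$ are homogeneous of degree $n_-$ in
the second components. Consequently
\[
\mathcal L\Phi(x^0,t^0)=\lambda^{n+n_-}
\bigl(\sigma(\xi')\,G(x^0;\mathbf f_1,\ldots,\mathbf f_g)+O(\lambda^{-1})\bigr),
\]
which is nonzero for large $\lambda$.
\end{proof}

We can now prove Theorem \ref{complete}. By Lemma \ref{jets}, the Taylor
polynomials of order $2N$ at $x^0$ of the functions $\Psi(x,t^0)$ span the
space of all polynomials of degree at most $2N$. For a solution of
\eqref{Schr}, this polynomial determines the Taylor polynomial of order $N$
in $(x,t)$. This proves part 1.

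Applied at each point near $(x^0,t^0)$, the lemma also shows that an operator
without $t$-derivatives is zero if it annihilates all functions \eqref{Psi}.
The commutator $[\p_{t_k}-\hat H_k,\p_{t_l}-\hat H_l]$ is such an operator,
so it vanishes. Finally, any operator is congruent to one without
$t$-derivatives modulo the left ideal generated by the $\p_{t_k}-\hat H_k$.
This proves part 2.

\section{Examples}

\subsection{The Garnier system}

Here $P=x(x-1)\prod_{k=1}^g(x-t_k)$ and $r=0$. We have
$u_k=-P(x)/\bigl(P'(t_k)(x-t_k)\bigr)$, and $m_k$ consists of the first $g$
terms of the expansion of $-u_k/P$ at infinity. Formula \eqref{H} becomes
\[
H_k=\frac{b(t_k)}{P'(t_k)}\sum_j\frac{P(q_j)}{(t_k-q_j)b'(q_j)}
\Bigl(p_j^2+\frac{p_j}{q_j-t_k}-V(q_j)\Bigr)+e_k .
\]
These are the Hamiltonians of \cite{Okamoto}, up to the shift of momenta
described in Section \ref{sec:lin}.

\subsection{The Painlev\'e I hierarchy}

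Here $P=1$, $r=g+2$ and
\[
V=\Bigl[\Bigl(x^{g+1/2}+\sum_{k=1}^gt_kx^{k-3/2}\Bigr)^2\Bigr]_+ .
\]
We have $u_k=0$, and $m_k$ is the expansion of
$x^{k-1/2}/\bigl((k-\frac12)\sqrt V\bigr)$ cut off after the power $x^{-g}$.
The point at infinity is ramified, so $\hat V=V$ for every $g$. Since
$m_1=2x^{-g}$, the first of the $g$ equations solved by \eqref{Psi} is
\[
\p_{t_1}\Psi=2\sum_{j=1}^g\frac{1}{\prod_{i\ne j}(x_j-x_i)}
\bigl(\p_j^2-V(x_j)\bigr)\Psi+e_1\Psi .
\]

\subsection{A system with two ramified points}

The type $\frac52+\frac32$ of \cite{Kawamuko} corresponds to $g=2$, $P=x^2$
and $V=x+t_1+t_2x^{-3}$. One finds
\[
u_1=0,\quad m_1=x^{-2},\qquad u_2=-x/t_2,\quad m_2=1/(t_2x).
\]
In the variables $X=x_1+x_2$ and $Y=x_1x_2$, equations \eqref{Schr} read
\begin{align*}
\p_{t_1}\Psi&=\Bigl(X\p_X^2+2Y\p_X\p_Y+2\p_X-X^2+Y-t_1X+\frac{t_2}Y\Bigr)\Psi,\\
t_2\p_{t_2}\Psi&=\Bigl((Y\p_Y)^2-Y\p_X^2+XY+t_1Y-\frac{t_2X}Y\Bigr)\Psi .
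\end{align*}
They are compatible as they stand, so $e_1=e_2=0$ is an admissible choice.
With $h=h_0+h_1x$, the solutions are
\[
\Psi=\tau\,\frac{\psi_1(x_1)\chi_2(x_2)-\chi_1(x_1)\psi_2(x_2)}{x_1-x_2},
\qquad d\log\tau=h_1\,dt_1+h_0\,\frac{dt_2}{t_2}.
\]

\section{Concluding remarks}

A single formula gives the classical-quantum correspondence for the Garnier
systems and all their degenerations. Its basis is the identity \eqref{key},
which holds for any traceless $2\times2$ linear system, whatever its
singular points. The type of the system enters only afterwards, when the
divided difference of $L$ is identified with the generating function of the
matrices $M_k$.

The results concern $2\times2$ linear problems on the sphere and the value
$i\hbar=1$. Painlev\'e-type systems that require larger matrices are not
covered. Theorem \ref{complete} is a statement about Taylor expansions, and
we do not claim that every solution is a convergent superposition of the
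functions \eqref{Psi}.

\section*{Appendix A. The vector fields attached to a time}
\addcontentsline{toc}{section}{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}

We prove Lemma \ref{times}. Let $\mathcal Q_s$ be the space of germs at $s$
of quadratic differentials with a pole of order at most $n_s$. Write
$\mathrm{Lie}_vV=vV'+2v'V$ for the action of a vector field $v\,\p_x$. At
infinity, $f\,dx^2\in\mathcal Q_\infty$ means $f=O(x^{r-3})$. The field
$v\,\p_x$ vanishes there if $v=O(x)$, and it vanishes to order $n_\infty$ if
$v=O(x^{1-r})$. We claim the following.

\begin{itemize}
\item[(i)] Let $w$ be a holomorphic vector field vanishing at $s$. Then
$\mathrm{Lie}_wV\in\mathcal Q_s$ if and only if $w$ vanishes to order at least
$n_s$.
\item[(ii)] There is a holomorphic vector field $v_s$ near $s$ with
$\dot V-\mathrm{Lie}_{v_s}V\in\mathcal Q_s$, such that $v_s(s)=-\dot s$ for
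finite $s$ and $v_s$ vanishes at $s$ for $s=\infty$.
\end{itemize}

Use the coordinate $z=x-s(t)$ or $z=1/x$. This reduces (ii) to the case of a
fixed point and a field vanishing there. Put $n=n_s$ and let
$\mathcal V(z)\,dz^2$ be the differential in this coordinate.

If $n=1$, both claims hold, because $z\p_z$ annihilates $z^{-2}dz^2$ and
$\theta_s^2$ is constant. Let $n\ge2$ and
$\mathcal V=\mathcal V_0z^{-o}+\ldots$, where $o$ is $2n$ or $2n-1$. Then
\[
\mathrm{Lie}_{z^j\p_z}\mathcal V=(2j-o)\,\mathcal V_0\,z^{j-1-o}+\ldots .
\]
For $j\ge n$ this belongs to $\mathcal Q_s$. For $j=1,\ldots,n-1$ the poles
have the exact orders $o,o-1,\ldots,o-n+2$, all greater than $n$. This proves
(i). It also gives a field $v$ for which
$\dot{\mathcal V}-\mathrm{Lie}_v\mathcal V$ has a pole of order at most
$o-n+1$. For $o=2n-1$ this is (ii). For $o=2n$ the coefficient of $z^{-n-1}$
also vanishes, since
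\[
\res_{z=0}\frac{\dot{\mathcal V}-\mathrm{Lie}_v\mathcal V}{2\sqrt{\mathcal V}}
=\res_{z=0}\bigl(\p_t\sqrt{\mathcal V}-\p_z(v\sqrt{\mathcal V})\bigr)
=\dot\theta_s=0 .
\]

Now choose a polynomial $u_0$ congruent to $v_s$ modulo $(x-s)^{n_s}$ at each
finite $s$. Expand $(v_\infty-u_0)/P=f+m+O(x^{-g-1})$ with a polynomial $f$,
and put $u=u_0+Pf$. Then $u+Pm=v_\infty+O(x^{1-r})$, so (a) and (b) follow
from (i) and (ii). By (i), the difference of two such pairs has $P\mid u$ and
$u/P+m=O(x^{-g-1})$. It is therefore zero.

\section*{Appendix B. The zero curvature equation}
\addcontentsline{toc}{section}{Appendix B}
\renewcommand{\theequation}{B\arabic{equation}}\setcounter{equation}{0}

We prove Theorem \ref{classical} for one time. By Lemma \ref{times}(a), the
function $\rho=(\dot P-uP')/P+u'$ is a polynomial. At infinity
\begin{equation}\label{rho}
\rho+Pm'=\frac{\dot P-vP'}{P}+v'=(r-g-1)\omega+O(x^{-1}).
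\end{equation}
The two equations \eqref{lin} are compatible if and only if the traceless
matrix
\[
E=\dot L-uL'-\rho L-PM'-[M,L]
\]
vanishes. Substituting $M=mL+N$, we can write it as
\[
E=\dot L-vL'-(\rho+Pm')L-PN'-[N,L].
\]
From \eqref{N} and \eqref{rho} we find
\begin{align*}
E_{12}&=-\bigl((r-1)\omega+\epsilon\Res(mb)+2\gamma_0\bigr)x^g+O(x^{g-1}),\\
E_{11}&=\bigl(R\Res(mb)+\gamma_1\bigr)x^{g+1}+O(x^g).
\end{align*}
Both displayed coefficients vanish by \eqref{M}. The constant $\gamma_2$
enters $E_{11}$ as $\gamma_2b$, and we choose it to remove the term $x^g$.
This choice depends only on $(q,p,t)$, since $\deg\dot a<g$. Now $E_{12}$ and
$E_{11}$ are polynomials of degree less than $g$, so they vanish if and only
if they vanish at the points $q_j$.

Put $\alpha=[ma]_+$ and $\pi=a/P$. The equation $E_{12}(q_j)=0$ reads
\begin{equation}\label{qdot}
\dot q_j=2\mu_jP(q_j)p_j-\nu_j=\p H/\p p_j .
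\end{equation}
The equation $E_{11}(q_j)=0$ reads $\dot\pi=(u\pi)'+\alpha'+\beta c/P$ at
$x=q_j$. At this point $\beta=\mu_jb'$ and $b'c=P^2(T'-2\pi\pi')$. Also
$\dot p_j=\dot\pi+\pi'\dot q_j$. Given \eqref{qdot}, the equation thus becomes
\begin{equation}\label{pdot}
\dot p_j=\bigl(\mu_jPT'+u'p_j+\alpha'-P\pi'\beta'/b'\bigr)\big|_{x=q_j}.
\end{equation}

On the other hand, \eqref{Lagr} gives $H=\Res(mh)-\sum_iu(q_i)p_i-K+e$, where
\[
K=\sum_i\frac{a(q_i)\beta'(q_i)}{b'(q_i)}=\Res\frac{a\beta'}{b}
=\Res\Bigl(am'+am\frac{b'}b\Bigr).
\]
Let $l_j$ be the polynomial of degree less than $g$ with
$l_j(q_i)=\delta_{ij}$. Differentiating \eqref{ah} at fixed $p$, we get
\[
\p_{q_j}h=-(PT')(q_j)\,l_j,\qquad \p_{q_j}a=-(P\pi')(q_j)\,l_j .
\]
Moreover $\p_{q_j}(b'/b)=(x-q_j)^{-2}$ and
$\Res\bigl(am(x-q_j)^{-2}\bigr)=\alpha'(q_j)$. Hence
\[
\p_{q_j}\Res(mh)=-\mu_j(PT')(q_j),\qquad
\p_{q_j}K=(\alpha'-P\pi'\beta'/b')(q_j).
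\]
So \eqref{pdot} is exactly $\dot p_j=-\p H/\p q_j$.

It remains to show that $E_{11}=E_{12}=0$ implies $E_{21}=0$. In that case
$bE_{21}=\tr(LE)=PW$, where
\[
W=P(\dot T-uT'-2u'T)-\tr(LM')=P(\dot T-vT'-2v'T)-\tr(LN').
\]
The first expression is a polynomial, by Lemma \ref{times}(a). In the second,
the first term is $O(x^{g-1})$ by Lemma \ref{times}(b), and
\[
\tr(LN')=\bigl(\gamma_1+R\Res(mb)\bigr)x^g+O(x^{g-1})=O(x^{g-1}).
\]
Thus $\deg W<g$. Since $b$ is prime to $P$, it divides $W$. Therefore $W=0$
and $E_{21}=0$.

\section*{Appendix C. Several times}
\addcontentsline{toc}{section}{Appendix C}
\renewcommand{\theequation}{C\arabic{equation}}\setcounter{equation}{0}

We finish the proof of Theorem \ref{classical} and prove Lemma \ref{closed},
by residue arguments of the kind used in \cite{JMU}. For any $g$ and either
root $\kappa$, pass to the gauge of Lemma \ref{gauge}. Put
\[
\tilde A=\tilde L/P,\qquad \tilde T=T+\kappa b/P,\qquad
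B_k=\tilde M_k+u_k\tilde A .
\]
Let $D_k$ be the vector field of the $k$th flow on the space of $(q,p,t)$.
By Appendix B, $D_k-B_k$ commutes with $\nabla=\p_x-\tilde A$. Near each
$s\in\Sigma$ we have
\begin{equation}\label{local}
B_k=v_k\tilde A+N_k,\qquad N_k\mbox{ holomorphic at }s .
\end{equation}
At finite $s$ we take $v_k=u_k$ and $N_k=\tilde M_k$. At infinity we take
$v_k=u_k+Pm_k$, and $N_k$ is the matrix $\tilde N$ of Lemma \ref{gauge},
which is lower triangular there.

Define $w$ near $s$ by $[\p_{t_k}-v_k\p_x,\p_{t_l}-v_l\p_x]=-w\,\p_x$, that is,
\[
w=\p_{t_k}v_l-\p_{t_l}v_k-v_kv_l'+v_lv_k' .
\]
Both fields in this commutator are tangent to the hypersurface $x=s(t)$.
Hence $w\,\p_x$ vanishes at $s$, and the operators
$\p_{t_k}-\mathrm{Lie}_{v_k}$ preserve $\mathcal Q_s$. They also map $V$ into
$\mathcal Q_s$, so $\mathrm{Lie}_wV\in\mathcal Q_s$. By claim (i) of Appendix
A, $w\,\p_x$ vanishes to order $n_s$. Thus $w\tilde A$ is holomorphic at $s$,
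and lower triangular at $s=\infty$.

\paragraph{Compatibility.}
Write $[D_k-B_k,D_l-B_l]=[D_k,D_l]-C$. The matrix $C$ is traceless and
rational in $x$, with poles only in $\Sigma$. By \eqref{local},
\[
(D_k-B_k)-v_k\nabla=D_k-v_k\p_x-N_k .
\]
Computing the commutator of two such operators from each side gives
\[
C=w\tilde A+(D_k-v_k\p_x)N_l-(D_l-v_l\p_x)N_k-[N_k,N_l].
\]
So $C$ is holomorphic on the whole sphere and lower triangular at infinity.
It is therefore a lower triangular matrix independent of $x$. The Jacobi
identity now gives $[D_k,D_l]\tilde L=[C,\tilde L]$.

The field $[D_k,D_l]$ does not move $t$. It changes $b$ by $2C_{11}b$, and
$b$ is monic, so $C_{11}=0$. It then changes $a$ by $-C_{21}b$, and
$\deg a<g$, so $C_{21}=0$. Hence $C=0$ and $[D_k,D_l]=0$. This completes the
proof of Theorem \ref{classical}.

\paragraph{The tau-function.}
Let $\zeta_k=\sum_{s\in\Sigma}\res_s v_k\tilde T\,dx$. The residues of
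$u_k\tilde T\,dx$ add up to zero, so
\[
\zeta_k=-\Res\bigl(m_k(h+\kappa b)\bigr)-\Res(m_kPV).
\]
The last term depends only on $t$. Since $D_k\tilde T=\tr(\tilde AB_k')$,
\[
D_k\zeta_l-D_l\zeta_k=\sum_s\res_s
\Bigl((\p_{t_k}v_l-\p_{t_l}v_k)\tilde T
+v_l\tr(\tilde AB_k')-v_k\tr(\tilde AB_l')\Bigr)dx .
\]
The form $\tr(N_kN_l')\,dx$ has no residue at $s$. Substituting \eqref{local}
in it and integrating by parts, we obtain
\[
\res_s\Bigl(\tr(B_kB_l')+v_l\tr(\tilde AB_k')-v_k\tr(\tilde AB_l')
+(v_kv_l'-v_lv_k')\tilde T\Bigr)dx=0 .
\]
The residues of the rational form $\tr(B_kB_l')\,dx$ add up to zero. Hence
\[
D_k\zeta_l-D_l\zeta_k=\sum_s\res_s w\tilde T\,dx
=\sum_s\res_s w\,(V+\kappa x^g/P)\,dx .
\]
In the last step we dropped $(h+\kappa(b-x^g))/P$, which lies in every
$\mathcal Q_s$ and so gives no residue when multiplied by $w$. The right-hand
side depends only on $t$. This proves Lemma \ref{closed} for even $g$.

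For odd $g$, average the result over the two roots $\kappa$, counted with
multiplicity. Their mean is $\epsilon/2$, which gives the second line of
\eqref{eta} up to a function of $t$.

\end{document}
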